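\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{Assumption}{Assumption}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The critical exponent of epidemics with isolation or waning immunity on power law random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The SIRS model and the contact process with isolation are epidemic models in which an infection can be followed by a period of protection from reinfection. On random graphs with a power law degree distribution, both were recently shown to persist at every infection rate $\lambda>0$, as the classical contact process does. We determine how large the persistent epidemic is. For every power law exponent $\gamma>2$, the density of infected vertices at times that tend to infinity and are at most $e^{cn}$, where $n$ is the size of the graph, equals $\lambda^{\beta+o(1)}$ as $\lambda\to0$. The exponent $\beta$ is explicit and has four regimes. It also governs the probability that a single infected vertex starts an epidemic. When $\gamma\le5/2$ it agrees with the exponent of the contact process. When $\gamma>5/2$ it is strictly larger, and in two of the regimes it varies continuously with the rate at which protection is lost. When $\gamma>3$ it stays away from the contact process exponent even as the protected period becomes arbitrarily short. The models are not known to be attractive or to have a dual. Our main tool is a graphical construction in which long protected periods become obstacles that are placed independently of the infection.
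\end{abstract}

\section{Introduction}

In the \textit{contact process}, or SIS model, infected vertices of a graph recover at rate $1$ and infect each neighbor at rate $\lambda$. Its theory on power law random graphs was built in two steps. Chatterjee and Durrett \cite{CD} showed that the infection persists for every $\lambda>0$. Mountford, Valesin and Yao \cite{MVY} then found how the density of the persistent infection vanishes as $\lambda\to0$. When the threshold is zero, this critical exponent is what describes the onset of the epidemic.

Many infections are followed by isolation or by temporary immunity. This leads to the \textit{contact process with isolation} of Chatterjee, Sivakoff and Wascher \cite{CSW} and to the \textit{SIRS model}. For these models the first step has now been taken. Contrary to predictions in the physics literature, the threshold is still zero \cite{CSW,HDM,LN}. These results leave open how much isolation or immunity suppresses an epidemic, since they do not separate either model from the contact process.

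We take the second step and compute the critical exponent of both models for all values of their parameters. For power law exponents $\gamma>5/2$, protection lowers the endemic density by a power of $\lambda$, and we identify that power. For example, when $\gamma=4$ the contact process has density $\lambda^{5+o(1)}$. The SIRS model in which immunity lasts on average half as long as an infection has density $\lambda^{11+o(1)}$.

The main difficulty is the upper bound. The contact process dominates both models, but it gives the wrong exponent, so the proof must make use of protection. Protection, however, is caused by the infection itself, and adding infections can remove later ones. We resolve this by sampling certain protected periods in advance, in such a way that they obstruct the infection whatever it does.

\section{Main Results}

We treat both models at once. Fix $\theta>0$ and $p\in(0,1]$. Each vertex $v$ of a graph has a state $\xi_t(v)$, which is $1$ (infected), $0$ (healthy) or $-1$ (protected). The transitions are as follows.
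\begin{enumerate}
\item $0\to1$ at rate $\lambda$ times the number of edges from $v$ to infected vertices.
\item $1\to-1$ at rate $p$, and $1\to0$ at rate $1-p$.
\item $-1\to0$ at rate $\theta$.
\end{enumerate}
We write $I_t$ for the infected set. The \textbf{SIRS model} is the case $p=1$. The \textbf{contact process with isolation} at rate $\alpha$ from \cite{CSW} is, after a constant time change, the case $p=\alpha/(1+\alpha)$ and $\theta=1/(1+\alpha)$. The time change multiplies $\lambda$ by a constant, which does not affect exponents.

\begin{Assumption}\label{ass}
$G_n$ is the configuration model on $n$ vertices whose degrees are i.i.d.\ copies of a random variable $D\ge3$ with $\prob(D\ge k)\asymp k^{1-\gamma}$, where $\gamma>2$. One half-edge is added if the total is odd.
\end{Assumption}

Put $a=\gamma-2$. The size-biased degree $D^*$, with $\prob(D^*=k)=k\prob(D=k)/\E D$, satisfies $\prob(D^*\ge k)\asymp k^{-a}$. Define
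\begin{equation}\label{eq:kappa}
\beta=1+a\kappa,\qquad
\kappa=\begin{cases}
\min\Big\{\dfrac1{1-a},\ \dfrac{1+2\theta}{1-a+\theta},\ 2a+2\Big\},& a<1,\\[3mm]
\min\Big\{a\Big(2+\dfrac1\theta\Big),\ 2a+2\Big\},& a\ge1.
\end{cases}
\end{equation}
Note that $\kappa>1$, and that for $a<1$ the second entry lies between $1/(1-a)$ and $2$. In terms of $\gamma$,
\[
\beta=\begin{cases}
\dfrac1{3-\gamma}, & 2<\gamma\le\frac52,\\[3mm]
\dfrac{1+(2\gamma-3)\theta}{3-\gamma+\theta}, & \frac52<\gamma<3\text{ and }\theta\ge\gamma-2-\frac1{2(\gamma-2)},\\[3mm]
1+(\gamma-2)^2\Big(2+\dfrac1\theta\Big), & \gamma\ge3\text{ and }\theta\ge\frac{\gamma-2}2,\\[3mm]
1+2(\gamma-1)(\gamma-2), & \text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:density}
Let $G_n$ satisfy Assumption \ref{ass}, and start with all vertices infected. For every $\epsilon>0$ there is $\lambda_0>0$ such that for each $\lambda\in(0,\lambda_0)$ there is $c>0$ with the following property. If $t_n\to\infty$ and $t_n\le e^{cn}$, then
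\[
\prob\Big(\lambda^{\beta+\epsilon}\le\frac{|I_{t_n}|}n\le\lambda^{\beta-\epsilon}\Big)\to1\qquad\text{as }n\to\infty.
\]
The upper bound holds for every initial condition.
\end{theorem}

Let $\cT$ be the Galton--Watson tree in which the root $o$ has degree distributed as $D$ and the other vertices have degrees distributed as $D^*$. Start with only $o$ infected and all other vertices healthy. Let $\varphi(\lambda)$ be the decreasing limit, as $k\to\infty$, of the annealed probability that the infection reaches generation $k$. This definition involves only finite trees.

\begin{theorem}\label{thm:seed}
We have $\varphi(\lambda)=\lambda^{\beta+o(1)}$ as $\lambda\to0$. Moreover, take $\epsilon,\lambda,t_n$ as in Theorem \ref{thm:density}, and start on $G_n$ with one uniformly chosen vertex infected and the others healthy. Then $\lambda^{\beta+\epsilon}\le\prob(I_{t_n}\ne\emptyset)\le\lambda^{\beta-\epsilon}$ for all large $n$.
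\end{theorem}

For the contact process, the exponent is $1/(3-\gamma)$ when $\gamma\le5/2$ and $2\gamma-3$ when $\gamma>5/2$ \cite{MVY}. Comparing with \eqref{eq:kappa} gives three conclusions.
\begin{enumerate}
\item Protection changes the exponent if and only if $\gamma>5/2$.
\item The exponent does not depend on $p$. Thus isolating any fixed positive fraction of cases already has the full effect on $\beta$.
\item For $\gamma>3$ the contact process is a singular limit: as $\theta\to\infty$, we have $\beta\to1+2(\gamma-2)^2>2\gamma-3$.
\end{enumerate}
Our lower bound is proved for a comparison process that is monotone in $\lambda$, so it also yields survival up to time $e^{cn}$ for all $\lambda>0$ and $\gamma>2$. We do not determine the corrections hidden in the $o(1)$.

Here is the heuristic behind \eqref{eq:kappa}. The quantity $\lambda^{-\kappa}$ is the smallest degree from which the infection takes off, and a typical vertex infects a neighbor of that degree with probability about $\lambda\cdot\lambda^{a\kappa}$. A vertex of degree $d$ and its neighbors hold the infection for a time $T(d)\approx1+(\lambda^2d)^\theta$. There are two ways to take off.
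\begin{enumerate}
\item \textit{Direct spread.} A vertex of degree $d$ has about $d^{1-a}$ neighbors of comparable degree. It infects many of them if $\lambda T(d)d^{1-a}\gg1$. This gives the first two entries for $a<1$.
\item \textit{A star of stars.} A vertex of degree $d$ has about $dm^{-a}$ neighbors of degree $m$, where we take $\lambda^{-2}\le m\le d$ and $T(m)\le1/\lambda$. When it loses the infection, a fraction $\lambda T(m)$ of them are active, and each active one reinfects it with probability $\lambda T(m)$. The structure is long-lived if $dm^{-a}(\lambda T(m))^2\gg1$. The extreme choices $T(m)\approx1$ and $T(m)\approx1/\lambda$ give $2a+2$ and $a(2+1/\theta)$.
\end{enumerate}
The upper bound shows that no other mechanism does better.

\section{Background and related results}

\textbf{The contact process on power law graphs.}
Heterogeneous mean-field theory predicts the exponent $1/(3-\gamma)$ for $2<\gamma<3$ and a positive threshold for $\gamma>3$ \cite{PV}. The rigorous picture differs, because a star of degree $d$ holds the infection for a time exponential in $\lambda^2d$ \cite{BBCS,CD}. The density was determined up to constant factors in \cite{MVY}, and exponential survival was proved in \cite{MMVY}; see also \cite{BNNS}. The same exponents appear on hyperbolic random graphs \cite{LMSV}. These works rely on attractiveness and self-duality.

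\textbf{Protection on a single star.}
Ferreira, Sander and Pastor-Satorras \cite{FSP} predicted that the SIRS model survives on a star for only a polynomial time. Friedrich et al.\ \cite{FGKKP} proved a polynomial upper bound, and Lam, Nguyen and Yang \cite{LNY} obtained the order $(\lambda^2d)^\theta$; see also \cite{GKKP}. We need versions of these bounds that hold inside a larger graph, and we prove them below.

\textbf{Protection on random graphs.}
Survival for time $\exp(n^{1-\eta})$ at every $\lambda>0$ was proved in \cite{CSW} for both models when $\gamma>3$, and by He, Dhara and Mukherjee \cite{HDM} for SIRS when $\gamma>2$. Both papers use a star of stars. Lam and Nguyen \cite{LN} proved exponential survival of SIRS for $2<\gamma<3$ using a core of adjacent vertices of high degree. Our lower bound is an optimized form of these two mechanisms, and it uses the comparison with Remenik's process \cite{Rem} introduced in \cite{CSW}.

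G\"obel, Klodt and Krejca \cite{GKK} showed that adjacent stars reinforce each other above the degree scale $\lambda^{-2-1/\theta}$. They also observed that boundedly many stars can be extinguished in polynomial time by making all their centers immune at once. We use that idea for a bounded number of exceptional vertices. To our knowledge, the critical exponent of neither model was previously known, and the only upper bound on their density was the one inherited from the contact process.

\section{Graphical construction}\label{sec:graph}

Place independent Poisson processes, indexed by all real times, on the graph: \textbf{arrows} at rate $\lambda$ on each directed edge, and \textbf{recovery marks} at rate $1$ on each vertex. An arrow from an infected vertex infects its target if the target is healthy. At a recovery mark, an infected vertex becomes protected for a time distributed as $W$, where $W=0$ with probability $1-p$ and $W$ is exponential with rate $\theta$ otherwise. The two halves of the proof generate these protected periods in different ways.

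A \textbf{path} on a time interval $[s,t]$ moves forward in time, jumps only along arrows in $(s,t)$, and meets no recovery mark. If $v\in I_t$, then tracing the infection back gives a path from time $0$ to $(v,t)$ that is at an infected vertex at all times. We call it the \textbf{ancestral path}.

We write $d_v$ for the degree of $v$, $d(u,v)$ for graph distance, $B(v,R)$ for the ball of radius $R$, and $\Lambda=\log(1/\lambda)$. Throughout, $\lambda$ is small enough. The constants $c,C$ do not depend on $\lambda$ unless we say so.

We use the local convergence of $G_n$ to $\cT$ \cite[Theorem 4.1]{vdH}. For every $R$ and every bounded function $F$ of rooted graphs,
\begin{equation}\label{eq:local}
\frac1n\sum_{v\in G_n}F(B(v,R))\to\E F(B(o,R))\quad\text{in probability.}
\end{equation}
In particular, the proportion of pairs of vertices within any fixed distance of each other tends to $0$.

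\section{The upper bound}\label{sec:upper}

\subsection{Overview}

Fix $\delta\in(0,\kappa-1)$ and set
\[
\Delta=\lambda^{-\kappa+\delta},\qquad M=\lceil2\beta/\delta\rceil,\qquad L=\kappa\Lambda,\qquad \ell=(2M+1)L.
\]
We write $x\lesssim y$ if $x\le\Lambda^Cy$ for small $\lambda$. Our goal is to show that the infection leaves a ball of constant radius in $\cT$, or reaches a vertex of degree above $\Delta$, with probability $\lesssim\lambda\Delta^{-a}=\lambda^{\beta-a\delta}$.

We first construct random time intervals, called barriers, during which an ancestral path has to stay away from a given vertex for a long time. They are independent of each other and symmetric under time reversal. We then count paths that respect the barriers. Counting every trip from a vertex to its neighbors and back would lose a power of $\lambda$, so at vertices of high degree we count only the trips that are needed to cross a barrier. This produces the square in the condition $dm^{-a}(\lambda T(m))^2\gg1$. Finally, we check that the random tree satisfies the hypotheses of the count.

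\subsection{Barriers}

Divide time into \textbf{blocks} $[j\ell,(j+1)\ell)$, $j\in\mathbb Z$, and divide each block into $2M+1$ \textbf{cells} of length $L$. Let $W(v,j,i)$ be independent copies of $W$. The $i$th time that $v$ leaves state $1$ during block $j$, we give it the protected period $W(v,j,i)$. Initially protected vertices use separate exponential variables. Each variable is used at most once and is selected before its value is seen, so this construction gives the process $\xi_t$.

In this subsection and the next, $U$ is a finite set of vertices of degree at most $\Delta$ in a tree. Call $v$ \textbf{light} if $d_v\le\lambda^{-2}\Lambda^{-3}$, and a \textbf{hub} otherwise. For a hub $v\in U$ put $L_v=\log(\Lambda^4\lambda^2d_v)$, so that $\log\Lambda\le L_v\le L$.

\begin{definition}
Block $j$ is a \textbf{hub barrier} for the hub $v$ if every cell contains a recovery mark at $v$ and $W(v,j,1)\ge L_v$. Its \textbf{gap length} is $L_v$.

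Block $j$ is a \textbf{set barrier} for a set $S$ with $1\le|S|\le M$ if, for every $v\in S$, every cell contains a recovery mark at $v$ and $W(v,j,1)\ge\ell$. Its gap length is $L$.
\end{definition}

\begin{lemma}\label{lem:gap}
For any initial condition, every barrier in $[0,\infty)$ contains an open interval, of length equal to its gap length, on which the corresponding hub or set has no infected vertex.
\end{lemma}

\begin{proof}
Consider a hub barrier for $v$. If $v$ is never infected during the first cell, we are done. Otherwise $v$ leaves state $1$ no later than the first recovery mark in the second cell. Its first exit from state $1$ in the block therefore occurs in the first two cells, and is followed by a protected period of length at least $L_v$. Since $L_v\le L$ and there are at least three cells, the required interval fits in the block.

In a set barrier, each $v\in S$ stays protected from its first exit from state $1$ until the end of the block. So $v$ is infected on a single interval with no recovery mark in its interior. This interval meets at most two cells, and one of the $2M+1$ cells is left free.
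\end{proof}

A path is \textbf{admissible in $U$} if it stays in $U$ and satisfies the following condition for every hub in $U$ and every $S\subseteq U$ with $1\le|S|\le M$. Each barrier contained in the time interval of the path contains an open interval of the gap length on which the path avoids that hub or set.

By Lemma \ref{lem:gap}, any portion of an ancestral path that stays in $U$ is admissible in $U$. A portion of an admissible path that stays in $U'\subseteq U$ is admissible in $U'$. The existence of a path on $[s,t]$ that is admissible in $U$ depends only on the arrows and marks inside $U\times[s,t]$, and on the variables $W(v,j,1)$ with $v\in U$ and block $j$ contained in $[s,t]$.

Let $q_v$ and $q_S$ be the probabilities that a given block is a barrier. Both are at most $1/2$. Define the \textbf{lifetimes} $T_v=\ell/q_v$ for hubs, $T_v=1$ for light vertices, and $T_S=\ell/q_S$. Then $T_v=T(d_v)$ is a function of the degree, and
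\begin{equation}\label{eq:T}
1\le T(d)\lesssim1+(\lambda^2d)^\theta,\qquad T_S\le\lambda^{-B},\quad\text{where }B=\theta\kappa M(2M+1)+1.
\end{equation}

\subsection{Counting admissible paths}

Say that a function $g$ \textbf{bounds} a family of paths if, for all $s$ and all $t\ge0$, the family contains a path on $[s,s+t]$ with probability at most $g(t)$. We will repeatedly cut paths at arrows. The pieces occupy non-overlapping time intervals, so the events that they exist are independent. The multivariate Mecke equation \cite[Theorem 4.4]{LP} says that the expected number of choices of arrows is the integral, over their times, of the probability of these events, with a factor $\lambda$ for each arrow. Hence paths that consist of pieces bounded by $g_0,\dots,g_k$, joined by arrows along $k$ specified edges, are bounded by $\lambda^kg_0*\dots*g_k$.

For $T\ge1$ put
\[
\|g\|_T=\int_0^\infty(1+t/T)\,g(t)\,dt.
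\]
This norm is submultiplicative under convolution and decreasing in $T$, and $\|g\|_1\le T\|g\|_T$.

An \textbf{excursion} from $S\subseteq U$ consists of an arrow from $S$ to $U\setminus S$, a path admissible in $U\setminus S$, and an arrow back to $S$. An \textbf{intensity} for a family of excursions is a function $\psi=\lambda^2\sum g$. Here the sum is over the possible pairs of first and last edges, and $g$ bounds the corresponding paths.

Suppose that $\psi$ is an intensity for the excursions from a vertex $v$. Cutting at every excursion shows that the admissible paths from $v$ to $v$ are bounded by
\begin{equation}\label{eq:simple}
\sum_{k\ge0}f*(\psi*f)^{*k},\qquad f(t)=e^{-t}.
\end{equation}
This is adequate for light vertices. For hubs we use the next lemma.

\begin{lemma}\label{lem:renewal}
Let $S\subseteq U$ be either a single hub, with its hub barriers, or a set with its set barriers. Let $T$ be the corresponding lifetime and $L'$ the gap length. Suppose that the excursions from $S$ have an intensity $\psi$ with
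\[
\eta:=\int_{L'}^\infty(t+2\ell)\,\psi(t)\,dt\le\frac1{32}.
\]
Then the admissible paths that start and end in $S$ are bounded by a function $g$ with $\|g\|_T\le16T$.
\end{lemma}

\begin{proof}
Take such a path on $[s,s+t]$, and set $z_0=s$. Given $z_{i-1}$, stop if $[z_{i-1},s+t]$ contains no barrier. Otherwise consider the first barrier that it contains. The gap in this barrier lies within an excursion of the path. Let $(y_i,z_i)$ be the time interval of that excursion. Then $y_i\ge z_{i-1}$ and $z_i-y_i\ge L'$, and the following hold.
\begin{enumerate}
\item No block contained in $[z_{i-1},y_i]$ is a barrier.
\item Some block that starts in $[z_{i-1},z_i)$ and ends after $y_i$ is a barrier.
\end{enumerate}
The procedure stops after some number $k$ of steps, and then $[z_k,s+t]$ contains no barrier.

For fixed values of the $y_i$ and $z_i$, all these conditions concern disjoint families of blocks. They depend only on the variables at $S$, so they are also independent of the excursions. Let $q=\ell/T\le1/2$. An interval of length $u$ contains no barrier with probability at most
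\[
(1-q)^{u/\ell-2}\le f(u):=4e^{-u/T}.
\]
Condition 2 has probability at most $\min\{1,(z_i-y_i+2\ell)/T\}$. The Mecke equation therefore gives the bound
\[
g=\sum_{k\ge0}f*(h*f)^{*k},\qquad h(u)=\psi(u)\one_{\{u\ge L'\}}\min\Big\{1,\frac{u+2\ell}T\Big\}.
\]
We have $\|f\|_T=8T$. Also $(1+u/T)\min\{1,(u+2\ell)/T\}\le2(u+2\ell)/T$, so $\|h\|_T\le2\eta/T$. Thus $\|g\|_T\le8T/(1-16\eta)\le16T$.
\end{proof}

Call an excursion \textbf{light} if its path visits only light vertices.

\begin{lemma}\label{lem:light}
Let $u\in U$, and let $L'\in[0,L]$ satisfy $L'\ge\log(\Lambda^4\lambda^2d_u)$. The light excursions from $u$ have an intensity $\psi$ with $\int_{L'}^\infty(t+2\ell)\psi(t)\,dt\le C\Lambda^{-2}$.
\end{lemma}

\begin{proof}
The norm $|g|=\int_0^\infty e^{(1-1/\Lambda)t}g(t)\,dt$ is submultiplicative, and $|e^{-t}|=\Lambda$. We claim that paths from $v$ to $v$ within any finite set of light vertices have a bound $g$ with $|g|\le2\Lambda$. We use induction on the size of the set. In a tree, an excursion from $v$ leaves and returns through the same neighbor. So the induction hypothesis gives an intensity of norm at most $2\Lambda\lambda^2d_v\le2\Lambda^{-2}$, and \eqref{eq:simple} has norm at most $\Lambda/(1-2/\Lambda)\le2\Lambda$.

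It follows that the light excursions from $u$ have an intensity with $|\psi|\le2\Lambda\lambda^2d_u$. The function $(t+2\ell)e^{-(1-1/\Lambda)t}$ is decreasing. Hence the integral is at most
\[
2\Lambda\lambda^2d_u\cdot3\ell\,e^{\kappa}e^{-L'}\le C\Lambda^{-2}.\qedhere
\]
\end{proof}

Fix $\sigma\in(0,1/2)$ and a set $S\subseteq U$, possibly empty, with $|S|\le M$. We say that $(U,S)$ is \textbf{good} if
\begin{align}
16\lambda T_v&\le\lambda^\sigma&&\text{for all }v\in U\setminus S,\label{eq:H1}\\
\sum_{w\in U\setminus S,\ w\ne v,\ w\text{ a hub}}(16\lambda)^{2d(v,w)}T_w^2&\le\Lambda^{-2}&&\text{for all }v\in U.\label{eq:H2}
\end{align}

\begin{lemma}\label{lem:green}
Let $(U,S)$ be good.
\begin{enumerate}
\item[(a)] For $v\in U'\subseteq U\setminus S$, the paths from $v$ to $v$ that are admissible in $U'$ have a bound $g$ with $\|g\|_{T_v}\le16T_v$.
\item[(b)] If $S\ne\emptyset$, the paths from $S$ to $S$ that are admissible in $U$ have a bound $g$ with $\|g\|_{T_S}\le16T_S$.
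\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $|U'|$. For $w\in U'\setminus\{v\}$, let $g_w$ be the bound for paths from $w$ to $w$ in $U'\setminus\{v\}$. Then $\|g_w\|_1\le16T_w^2$.

If $v$ is light, then $\psi=\lambda^2\sum_{w\sim v}g_w$ satisfies $\|\psi\|_1\le16\Lambda^{-3}+\Lambda^{-2}$ by \eqref{eq:H2}. Since $\|e^{-t}\|_1=2$, the function \eqref{eq:simple} has norm at most $4$.

Now let $v$ be a hub. Consider an excursion from $v$ that is not light, and let $w$ be the first hub that it visits. Let $v=v_0,v_1,\dots,v_k=w$ be the geodesic. The vertices $v_1,\dots,v_{k-1}$ are visited before $w$, so they are light. Cut the excursion at its first visits to $v_2,\dots,v_k$, and then at its first subsequent visits to $v_{k-1},\dots,v_1$. In a tree, each of these visits occurs along an edge of the geodesic. Such excursions thus have intensity
\[
\lambda^{2k}\,g_{v_1}*\dots*g_{v_{k-1}}*g_w*g_{v_{k-1}}*\dots*g_{v_1},
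\]
whose $\|\cdot\|_1$ norm is at most $(16\lambda)^{2k}T_w^2$. By \eqref{eq:H2}, the sum over $w$ is at most $\Lambda^{-2}$. Together with Lemma \ref{lem:light}, this gives $\eta\le C\Lambda^{-2}+2\ell\Lambda^{-2}\le C/\Lambda$. Lemma \ref{lem:renewal} completes the induction.

(b) By (a) and the argument just given, the excursions from $S$ that leave and return to the same vertex contribute at most $CM/\Lambda$ to $\eta$.

An excursion between distinct $u,u'\in S$ must traverse the geodesic $u=v_0,\dots,v_k=u'$, which must have $k\ge2$ and interior in $U\setminus S$. Cutting at first visits gives the intensity $\psi=\lambda^kg_{v_1}*\dots*g_{v_{k-1}}$, with the bounds from (a) for $U\setminus S$. Put $T=\max_{0<i<k}T_{v_i}$. By \eqref{eq:H1},
\[
\|\psi\|_1\le T\|\psi\|_T\le\lambda T\prod_{0<i<k}16\lambda T_{v_i}\le\lambda^{2\sigma}.
\]
So $\eta\le CM/\Lambda+2\ell M^2\lambda^{2\sigma}$, and Lemma \ref{lem:renewal} applies.
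\end{proof}

We say that a path \textbf{exits $U$ at} $x\notin U$ if it is admissible in $U$ and is followed by an arrow to $x$.

\begin{lemma}\label{lem:exit}
Let $(U,S)$ be good, let $x\notin U$, and fix a starting time $s$.
\begin{enumerate}
\item[(a)] Let $S=\emptyset$ and let $v_0,\dots,v_k=x$ be a geodesic with $v_0,\dots,v_{k-1}\in U$. Some path from $(v_0,s)$ exits $U$ at $x$ with probability at most $\prod_{i<k}16\lambda T_{v_i}$.
\item[(b)] Let $S\ne\emptyset$ and $d(x,S)\ge r\ge2$. Some path from $S\times\{s\}$ exits $U$ at $x$ with probability at most $16M\lambda^{\sigma(r-1)-B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), cut the path at its first visits to $v_1,\dots,v_k$, integrate over the times, and use Lemma \ref{lem:green}(a). For (b), cut at the last jump out of $S$, which is from one of at most $M$ vertices. The part before this jump contributes at most $16T_S$ by Lemma \ref{lem:green}(b). The rest is treated as in (a), inside $U\setminus S$. It contributes at most $\lambda^{\sigma(r-1)}$ by \eqref{eq:H1}.
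\end{proof}

\subsection{The random tree}

Put $\Delta_1=\Delta$ if $a<1$, and $\Delta_1=(\Delta\lambda^{-\delta/2})^{1/a}$ if $a\ge1$. Let
\[
\tau(d)=T(d)^2\,\one\{\lambda^{-2}\Lambda^{-3}<d\le\Delta_1\}.
\]
The next lemma is where the value of $\kappa$ enters.

\begin{lemma}\label{lem:moments}
There is $\sigma\in(0,1/2)$ such that, for small $\lambda$,
\[
\max_{d\le\Delta_1}16\lambda T(d)\le\lambda^\sigma,\qquad
2\Delta(16\lambda)^2\,\E\tau(D^*)\le\lambda^{2\sigma},\qquad
(16\lambda)^2\,\E[D^*;D^*\le\Delta]\le\tfrac12.
\]
If $a<1$, then in addition $16\lambda\,\E[D^*T(D^*);D^*\le\Delta]\le\lambda^\sigma$ and $\E[DT(D);D\le\Delta]\lesssim1$.
\end{lemma}

\begin{proof}
Summing over dyadic ranges gives $\E[(D^*)^b;x\le D^*\le y]\lesssim x^{b-a}+y^{b-a}$ for fixed $b\ge0$ and $1\le x\le y\le\lambda^{-C}$. With \eqref{eq:T}, this yields
\begin{equation}\label{eq:tau}
\Delta\lambda^2\,\E\tau(D^*)\lesssim\Delta\lambda^{2a+2}+\Delta\Delta_1^{-a}\big(\lambda(\lambda^2\Delta_1)^\theta\big)^2.
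\end{equation}
The first term is at most $\lambda^\delta$ because $\kappa\le2a+2$.

If $a\ge1$, then $\Delta\Delta_1^{-a}=\lambda^{\delta/2}$, and $\kappa\le a(2+1/\theta)$ gives $\lambda(\lambda^2\Delta_1)^\theta\le\lambda^{\theta\delta/(2a)}$. Also $\E[D^*;D^*\le\Delta]\le C\Lambda$. The three bounds follow.

If $a<1$, the first two entries in \eqref{eq:kappa} give
\[
\lambda\Delta^{1-a}\big(1+(\lambda^2\Delta)^\theta\big)\le2\lambda^{\delta(1-a)}.
\]
Up to powers of $\Lambda$, the left side bounds both $\lambda\max_{d\le\Delta}T(d)$ and $\lambda\E[D^*T(D^*);D^*\le\Delta]$. Its square bounds the second term in \eqref{eq:tau}. Finally,
\[
\E[DT(D);D\le\Delta]=\E D\cdot\E[T(D^*);D^*\le\Delta]\lesssim1+\Delta^{-a}(\lambda^2\Delta)^\theta\lesssim1+(\lambda\Delta)^{-1}\le2.\qedhere
\]
\end{proof}

Fix this $\sigma$. Choose an integer $r$ with $\sigma(r-1)\ge\beta+\kappa+B+1$, and put $R=Mr$. These constants do not depend on $\lambda$. From now on, $U$ is the set of vertices $v\in\cT$ in generations below $R$ such that $v$ and all its ancestors have degree at most $\Delta$. Given $\cT$, let $\pi$ be the supremum over $s$ of the probability that some path from $(o,s)$ exits $U$. We set $\pi=1$ if $o\notin U$. Note that $\pi$ is a function of $B(o,R)$.

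\begin{lemma}\label{lem:good}
Outside an event of probability at most $\lambda^\beta$, every $v\in U$ satisfies
\begin{equation}\label{eq:sum}
\sum_{w\in U\setminus\{v\}}(16\lambda)^{2d(v,w)}\tau(d_w)\le\Lambda^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_v$ be the part of the sum that comes from descendants of $v$. Then $Z_v$ is the sum over the children $w$ of $v$ of
\[
Y_w=(16\lambda)^2\big(\tau(d_w)+Z_w\big)\one_{\{w\in U\}}.
\]
Given that $v\in U$ and given $d_v$, these variables are i.i.d. By Lemma \ref{lem:moments} and induction from generation $R$ towards the root, their mean is at most $2(16\lambda)^2\E\tau(D^*)\le\lambda^{2\sigma}/\Delta$.

Put $b=2\lambda^{2\sigma}$ and $Z_v'=\sum_w\min\{Y_w,b\}$. Since $e^x\le1+2x$ on $[0,1]$, the conditional mean of $e^{Z_v'/b}$ is at most $e$. Thus $Z_v'>\lambda^\sigma$ with conditional probability at most $\exp(1-\lambda^{-\sigma}/2)$. As $|U|\le R\Delta^R$, we have $Z_v'\le\lambda^\sigma$ for all $v\in U$ outside an event of probability at most $\lambda^\beta$.

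In that case the truncation has no effect. Indeed, by induction towards the root, $Z_w\le\lambda^\sigma$ implies $Y_w\le\lambda^{2\sigma}+(16\lambda)^2\lambda^\sigma\le b$, so $Z_v=Z_v'$. Now group the terms of \eqref{eq:sum} by the most recent common ancestor $u$ of $v$ and $w$. The sum is at most
\[
Z_v+\sum_{u\text{ a strict ancestor of }v}(16\lambda)^2\big(\tau(d_u)+Z_u\big)\le\lambda^\sigma+Rb\le\Lambda^{-2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
$\E\pi\lesssim\lambda\Delta^{-a}$.
\end{proposition}

\begin{proof}
We have $\prob(o\notin U)\le C\Delta^{-1-a}\le C\lambda\Delta^{-a}$ and $\lambda^\beta\le\lambda\Delta^{-a}$. So it is enough to bound $\pi$ on the event that $o\in U$ and \eqref{eq:sum} holds.

\textit{The case $a<1$.} The pair $(U,\emptyset)$ is good. Sum the bound of Lemma \ref{lem:exit}(a) over the vertices $x\notin U$ whose parent is in $U$, and take expectations. By Lemma \ref{lem:moments}, the root contributes a factor $\lesssim\lambda$, and every other strict ancestor of $x$ contributes at most $\lambda^\sigma$. If $x$ is in a generation below $R$, there is also a factor $\prob(D^*>\Delta)$. The total is $\lesssim\lambda\Delta^{-a}+\lambda^{\sigma(R-1)}$, as required.

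\textit{The case $a\ge1$.} Let $F$ be the event that some vertex of $U$ has a child of degree above $\Delta$. An exit requires an arrow out of $o$ before its first recovery mark, so $\pi\le\lambda d_o$. Counting such children gives
\[
\E[\pi;F]\le\lambda\,\E[D^2;D\le\Delta]\sum_{j<R}\E[D^*;D^*\le\Delta]^j\,\prob(D^*>\Delta)\lesssim\lambda\Delta^{-a}.
\]

Let $X_j$ count the vertices of generation $j$ whose parent is in $U$. Then $X_1\le\Delta$. Given $X_j$, the variable $X_{j+1}$ is at most a sum of $X_j$ independent variables in $[0,\Delta]$, each with mean at most $C\Lambda$. Therefore $\E[e^{X_{j+1}/\Delta}\mid X_j]\le e^{2C\Lambda X_j/\Delta}$, and
\[
\prob\big(X_j\le\Delta\Lambda^{2j-2},\ X_{j+1}>\Delta\Lambda^{2j}\big)\le e^{-\Lambda^2/2}.
\]
Hence $\sum_{j\le R}X_j\le n_0:=\lceil R\Delta\Lambda^{2R}\rceil$, except with probability at most $\lambda^\beta$.

Call a vertex of $U\setminus\{o\}$ \textbf{exceptional} if its degree exceeds $\Delta_1$. Reveal the degrees of the vertices counted by the $X_j$ in breadth-first order. At least $M$ of the first $n_0$ exceed $\Delta_1$ with probability at most
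\[
\big(n_0\prob(D^*>\Delta_1)\big)^M\lesssim\lambda^{\delta M/2}\le\lambda^\beta.
\]
We may thus assume that $F$ fails, that $\sum_{j\le R}X_j\le n_0$, and that there are fewer than $M$ exceptional vertices.

Choose $i\in\{0,\dots,M-1\}$ such that generations $ir+1,\dots,(i+1)r$ contain no exceptional vertex. Let $U'$ be the part of $U$ in generations below $(i+1)r$. Let $S$ consist of $o$ and the exceptional vertices in $U'$. Then $(U',S)$ is good. Since $F$ fails, a path that exits $U$ must first exit $U'$ at one of at most $n_0$ vertices of generation $(i+1)r$. All of these are at distance at least $r$ from $S$. Lemma \ref{lem:exit}(b) and the choice of $r$ give
\[
\pi\le16Mn_0\lambda^{\sigma(r-1)-B}\le\lambda^\beta.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bounds in Theorems \ref{thm:density} and \ref{thm:seed}}

Choose $\delta$ with $a\delta<\epsilon$. If the infection started from $o\in U$ reaches generation $R$, then an ancestral path exits $U$. So $\varphi(\lambda)\le\E\pi\lesssim\lambda^{\beta-a\delta}$.

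Let $\pi_t$ be $\pi$ plus the probability that some path from $(o,0)$ stays in $U$ for time $t$. Since $U$ is finite, $\E\pi_t\to\E\pi$ as $t\to\infty$. Fix $t$ with $\E\pi_t<\lambda^{\beta-\epsilon}$. For each $v\in G_n$ whose ball $B(v,R)$ is a tree, define $U_v$ and $\pi_t(v)$ from that ball. For the other vertices put $\pi_t(v)=1$.

Given $G_n$, the infection started from $v$ survives until time $t_n\ge t$ with probability at most $\pi_t(v)$. Averaging over $v$ and using \eqref{eq:local} proves the upper bound for a single seed.

Now take any initial condition, and suppose that $v\in I_{t_n}$, that $B(v,R)$ is a tree, and that $v\in U_v$. The ancestral path of $(v,t_n)$ either stays in $U_v$ during $[t_n-t,t_n]$, or enters $U_v$ by an arrow and is admissible in $U_v$ from then on. Let $E_v$ be the event that a path of one of these two kinds exists. For the remaining vertices let $E_v$ be the whole space.

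Reflect time about $0$ and reverse all arrows. This preserves the joint law of the arrows, the recovery marks and the barriers, and it preserves the definition of admissibility. Hence $\prob(E_v\mid G_n)\le\pi_t(v)$. Given $G_n$, the events $E_u$ and $E_v$ are independent when $d(u,v)>2R$. By Chebyshev's inequality and \eqref{eq:local},
\[
\frac{|I_{t_n}|}n\le\frac1n\sum_v\one_{E_v}\le\lambda^{\beta-\epsilon}
\]
with high probability. \qed

\section{The lower bound}\label{sec:lower}

\subsection{Overview}

We pass to an attractive comparison process and look for subgraphs, called reservoirs, that keep their root occupied with probability bounded below for a long time. We treat stars first and then stars of stars. We then show that most vertices of degree at least $\lambda^{-\kappa-\delta}$ are roots of reservoirs, and that these reservoirs sustain one another for an exponential time. Their neighbors account for the density.

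\subsection{Comparison process}

We now generate the protected periods as in \cite{CSW}. Declare each recovery mark to be \textbf{blocking} with probability $p$, and add \textbf{waning marks} at rate $\theta$ on each vertex. An infected vertex becomes protected if its next recovery mark is blocking, and a protected vertex becomes healthy at its next waning mark.

Call a vertex \textbf{blocked} if the most recent of its blocking and waning marks is a blocking mark. A path is \textbf{open} if it is never at a blocked vertex. Let $\zeta_t^A$ be the set of $v$ reached at time $t$ by an open path from $A\times\{0\}$, and call these vertices \textbf{occupied}. Together with the blocked set, this is a Markov process of the type studied in \cite{Rem}. Restricting paths to a subgraph can only decrease it.

If no vertex is initially protected, then every protected vertex is blocked. Following an open path arrow by arrow, we obtain
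\begin{equation}\label{eq:comp}
\zeta_t^{I_0}\subseteq I_t.
\end{equation}

The time line of a vertex consists of \textbf{free intervals}, in which it is unblocked and has no recovery mark. They have i.i.d.\ exponential lengths of mean $1$ and are separated by i.i.d.\ copies of $W$. This stationary alternating renewal process is invariant under time reversal. Therefore, on a finite graph with vertex set $V$,
\begin{equation}\label{eq:dual}
\prob(\zeta_t^{\{v\}}\ne\emptyset)=\prob(v\in\zeta_t^V).
\end{equation}
By stationarity, $|\zeta_t^V|$ is stochastically decreasing in $t$.

The next three lemmas hold for an arbitrary blocked set at time $0$, so they can be applied at stopping times. Whatever that set is, a given vertex is unblocked at a given time $s\ge1$ with probability at least $c_1:=e^{-1}(1-e^{-\theta})$. Put $c_0=e^{-4}c_1$.

\begin{definition}
A graph $H$ with root $x$ is a \textbf{$(c,T)$-reservoir} if the following holds for every $t\le T$ and every initial blocked set not containing $x$. With probability at least $c$ there is an open path in $H$ from $(x,0)$ to $(x,t)$.
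\end{definition}

A single vertex is a $(c_0,2)$-reservoir.

\subsection{Stars}

\begin{lemma}\label{lem:star}
For every $\theta'\in(0,\theta)$ there is $K_0$ with the following property. If $\lambda\le1$ and $K:=\lambda^2m\ge K_0$, then the star with $m$ leaves, rooted at its center $x$, is a $(c_0,K^{\theta'})$-reservoir.
\end{lemma}

\begin{proof}
For $t\le4$ it is enough that $x$ has no recovery mark, so let $4<t\le K^{\theta'}$. Choose $\nu\in(0,1/3)$ with $\theta(1-\nu)(1-3\nu)>\theta'$. Put $b=K^{-\nu}$ and $L'=(1-3\nu)\log K$. Call a free interval of $x$ \textbf{long} if its length is at least $2b$.

Let $\Gamma$ be the time from the end of a free interval to the start of the next long one. Since $\E e^{(1-\nu)\theta W}\le1/\nu$, summing over the number of short intervals in between gives
\[
\E e^{(1-\nu)\theta\Gamma}\le\sum_{j\ge0}\nu^{-j-1}(2be^{2b\theta})^j\le2/\nu
\]
for large $K$. The expected number of free intervals that end in $[0,t]$ is at most $t$. So the probability that one of them is followed by a wait $\Gamma>L'$ is at most $(2t/\nu)K^{-\theta(1-\nu)(1-3\nu)}$, which tends to $0$ as $K\to\infty$.

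Condition on the marks at $x$. Suppose that a long interval ends at $s\in[2,t]$ and that the next one starts at $s'\le s+L'$. Say that a leaf \textbf{relays} between them if the following hold.
\begin{enumerate}
\item It is unblocked at time $s-b$ and has no recovery mark in $[s-b,s'+b]$.
\item It receives an arrow from $x$ in $(s-b,s)$ and sends an arrow to $x$ in $(s',s'+b)$.
\end{enumerate}
The leaves relay independently, each with probability at least
\[
c_1e^{-L'-2b}(1-e^{-\lambda b})^2\ge c\lambda^2K^{\nu-1}.
\]
So the probability that some such pair of intervals has no relay is at most $te^{-cK^\nu}$, which also tends to $0$.

With probability at least $e^{-3}c_1$, the vertex $x$ has no recovery mark in $[0,2]$ and $[t-1,t]$ lies within a free interval. Suppose that this occurs and that neither failure above does. By induction over the long intervals, up to time $t$ the center is occupied in each of them from time $b$ after its start. In particular it is occupied at time $t$. This has probability at least $e^{-3}c_1-o(1)\ge c_0$.
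\end{proof}

\begin{lemma}\label{lem:transmit}
For each $c>0$ there is $c'>0$ such that the following hold for $2\le t\le T$. All reservoirs here are $(c,T)$-reservoirs, and only paths within them and the edges between their roots are used.
\begin{enumerate}
\item[(a)] Let $y$ be the root of a reservoir. Let $x_1,\dots,x_k$ be distinct neighbors of $y$ that are roots of reservoirs not containing $y$. If all the $x_i$ are occupied at time $0$, then $y$ is occupied at time $t$ with probability at least $c'\min\{1,\lambda kt\}$.
\item[(b)] Let $x$ and its neighbors $y_1,\dots,y_N$ be roots of pairwise disjoint reservoirs, and suppose that $1/N\le\lambda t\le1$. If $x$ is occupied at time $0$, then with probability at least $c'$, at least $c'N\lambda t$ of the $y_i$ are occupied at time $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $O$ be the sum over $i$ of the time in $[1,t]$ during which $x_i$ is occupied through its own reservoir and $y$ is unblocked. Then $O\le kt$ and $\E O\ge cc_1kt/2$. The arrows from the $x_i$ to $y$ are independent of these sets of times. By concavity, one of the arrows falls in the corresponding set with probability
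\[
\E[1-e^{-\lambda O}]\ge\frac{\E O}{kt}(1-e^{-\lambda kt})\ge\frac{cc_1}4\min\{1,\lambda kt\}.
\]
Now apply the strong Markov property when $y$ is first occupied, and use the reservoir of $y$.

(b) The time in $[1,t]$ during which $x$ is occupied through its own reservoir has mean at least $ct/2$. So it is at least $ct/4$ with probability at least $c/4$. Condition on the arrows and marks of that reservoir, on this event. By the argument for (a), the $y_i$ are then independently occupied at time $t$, each with probability at least $c''\lambda t$. A binomial variable with mean $\mu\ge c''$ is at least $\mu/2$ with probability at least $\mu/(4+4\mu)$, by the Paley--Zygmund inequality.
\end{proof}

\subsection{Stars of stars}

\begin{lemma}\label{lem:starstar}
There are $c_2>0$ and $J_0$ with the following property. Let $J\ge J_0$ be an integer, and suppose that
\[
2\le u\le\frac1{\lambda J},\qquad N\ge\frac J{(\lambda u)^2}.
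\]
Let $x$ and its neighbors $y_1,\dots,y_N$ be roots of pairwise disjoint $(c_0,2Ju)$-reservoirs. Then their union with the edges $xy_i$, rooted at $x$, is a $(c_2,e^{\sqrt J})$-reservoir.
\end{lemma}

\begin{proof}
Put $k=\lceil1/(\lambda u)\rceil\ge J$. Call a time \textbf{full} if at least $k$ of the $y_i$ are occupied, and \textbf{fair} if at least $c_0k/2$ are. For large $J$ we have three estimates.
\begin{enumerate}
\item If $s$ is full and $0\le t\le2Ju$, then $s+t$ is fair with probability at least $1-e^{-c_0J/8}$. This follows from a Chernoff bound, since the reservoirs are disjoint.
\item If $s$ is fair, then $x$ is occupied at time $s+u$ with probability at least $c$, by Lemma \ref{lem:transmit}(a).
\item If $x$ is occupied at time $s$, then $s+u$ is full with probability at least $c$. This follows from Lemma \ref{lem:transmit}(b), since $c'N\lambda u\ge c'J/(\lambda u)\ge k$.
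\end{enumerate}
Thus, if $s$ is full, the probability that none of $s+2u,s+4u,\dots,s+2Ju$ is full is at most $Je^{-c_0J/8}+(1-c^2)^J$. This is exponentially small in $J$.

Start with $x$ occupied. For $t\le2Ju$, the reservoir of $x$ suffices. Let $2Ju<t\le e^{\sqrt J}$. Time $u$ is full with probability at least $c$, and we condition on this. By a union bound over at most $e^{\sqrt J}$ steps, with probability $1-o(1)$ as $J\to\infty$, each full time in $\{u,3u,5u,\dots\}\cap[0,t]$ is followed by another within time $2Ju$. In that case the first full time of this grid that is at least $t-u-2Ju$ is at most $t-u$. Apply estimate 1 at this stopping time. It shows that $t-u$ is fair with probability $1-o(1)$. Estimate 2 then shows that $x$ is occupied at time $t$ with probability bounded below.
\end{proof}

\subsection{The core of the random graph}

The \textbf{volume} of a vertex set is the sum of its degrees. Let $h$ be the total volume of $G_n$, so $3n\le h\le2n\E D$ with high probability. The following expansion property is standard (see \cite{GMS}), and we include the short proof.

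\begin{lemma}\label{lem:expand}
Fix $z\in(0,1/4)$. With high probability, any two vertex sets of volume at least $zh$ are within distance $C\log(1/z)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Condition on the degrees, and let $H(x)=-x\log x-(1-x)\log(1-x)$. We show that every set of volume $s=xh$, with $z\le x\le1/2$, has at least $s/100$ outgoing edges.

Such a set has at most $s/3$ vertices, and $n\le h/3$, so there are at most $e^{hH(x)/3}$ such sets. There are at most $e^{sH(0.01)}\le e^{0.06hH(x)}$ ways to choose fewer than $s/100$ outgoing half-edges. The remaining $j\ge0.99s$ half-edges, with $j$ even, are paired among themselves with probability
\[
\binom{h/2}{j/2}\Big/\binom hj\le\binom hj^{-1/2}\le\sqrt{h+1}\,e^{-0.495hH(x)},
\]
where we used the concavity of $H$. The union bound is at most $h\sqrt{h+1}\,e^{-0.1hH(z)}$, which tends to $0$.

So adding its neighbors to a set multiplies its volume by at least $1.01$, until the volume exceeds $h/2$. Two sets of volume above $h/2$ intersect.
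\end{proof}

Fix $\delta>0$. For the rest of the paper put $\Delta=\lceil\lambda^{-\kappa-\delta}\rceil$ and $r=\lceil\Lambda^2\rceil$. We choose a time $T$ according to which entry of \eqref{eq:kappa} attains the minimum.

\textit{Direct case.} If $a<1$ and $\kappa=1/(1-a)$, take $T=2$. If $a<1$ and $\kappa=(1+2\theta)/(1-a+\theta)$, then $\kappa\ge2$, and we take $T=(\lambda^2(\Delta-1))^{\theta'}$ with $\theta'<\theta$ close enough to $\theta$. In both cases a star with $\Delta-1$ leaves is a $(c_0,T)$-reservoir, and
\begin{equation}\label{eq:direct}
\lambda T\Delta^{1-a}\to\infty\quad\text{as }\lambda\to0.
\end{equation}

\textit{Clustered case.} Otherwise, take a small $\eta>0$ and put $J=\lceil\lambda^{-\eta}\rceil$. Let $u=2$ if $\kappa=2a+2$. Let $u=1/(\lambda J)$ in the remaining case, where $a\ge1$ and $\kappa=a(2+1/\theta)$. Put
\[
m=\big\lceil\lambda^{-2-\eta}(2Ju)^{1/\theta}\big\rceil,\qquad N=\big\lceil J/(\lambda u)^2\big\rceil,\qquad T=e^{\sqrt J}.
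\]
Since $2Ju\le2/\lambda$, Lemma \ref{lem:star} with $\theta'$ close to $\theta$ shows that a star with $m$ leaves is a $(c_0,2Ju)$-reservoir. For both choices of $u$, each of $m$ and $Nm^a$ is at most $\lambda^{-\kappa-O(\eta)}$. We fix $\eta$ so small that $\Delta\ge m+N$ and $\Delta m^{-a}/N\to\infty$ as $\lambda\to0$.

Let $Y$ be the set of vertices of degree at least $\Delta$. The \textbf{core} $X$ consists of the $x\in Y$ with the following properties.
\begin{enumerate}
\item At least half of the neighbors of $x$ have degree at most $1/\lambda$.
\item In the clustered case, $x$ has at least $N$ neighbors of degree above $m$.
\item $B(x,r+1)$ is a tree, and all vertices within distance $r$ of $x$ have degree at most $Q$.
\end{enumerate}
Given that its degree is at least $\Delta$, the root of $\cT$ has the first two properties with probability tending to $1$ as $\lambda\to0$. We then choose $Q=Q(\lambda)$ so large that it has all three with conditional probability at least $3/4$. By \eqref{eq:local}, with high probability
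\begin{equation}\label{eq:core}
|X|\ge|Y|/2\ge cn\Delta^{-1-a}.
\end{equation}
In the clustered case, Lemma \ref{lem:starstar} shows that each $x\in X$ is the root of a $(c_2,T)$-reservoir inside $B(x,2)$.

\begin{lemma}\label{lem:core}
There is $\rho\in(0,c_1/2]$, independent of $\lambda$, such that for each small $\lambda$ the following holds with high probability. For every $A\subseteq X$ with $|A|=\lceil\rho|X|\rceil$, at least half of the vertices $y\in X$ have this property: for every initial blocked set disjoint from $A$, with probability at least $4\rho$ there is an open path in $B(y,r)$ from $A\times\{0\}$ to $(y,T)$.
\end{lemma}

\begin{proof}
For any fixed $\rho\le1/5$, we show that for small $\lambda$ all but $2|A|$ vertices $y\in X$ have the property with some probability $c>0$ that does not depend on $\rho$ or $\lambda$. We then take $\rho\le c/4$.

\textit{Direct case.} Condition on the degrees. Let $A,A'\subseteq Y$ be disjoint, with $|A|=|A'|\ge\rho|Y|/2$. Pair $\lfloor|A|\Delta/2\rfloor$ half-edges of $A$ one at a time. At each step at least $|A'|\Delta/2$ half-edges of $A'$ are unpaired, so the step creates an edge to $A'$ with probability at least $|A'|\Delta/(2h)$. By \eqref{eq:core} and a Chernoff bound, there are at least $k|A|$ edges between the two sets, where $k=c\rho\Delta^{1-a}$, except with probability $\exp(-c\rho^2\Delta^{1-a}|Y|)$. There are at most $3^{|Y|}$ pairs of sets and $\Delta^{1-a}$ is large, so with high probability this holds for all pairs.

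It follows that fewer than $|A|$ vertices of $X\setminus A$ have fewer than $k$ neighbors in $A$. Let $y\in X\setminus A$ have at least $k$ neighbors in $A$. Each of them is the center of a star with $\Delta-1$ leaves that avoids $y$. By Lemma \ref{lem:transmit}(a) and \eqref{eq:direct}, $y$ is occupied at time $T$ with probability at least $c'\min\{1,\lambda kT\}=c'$.

\textit{Clustered case.} By \eqref{eq:core}, sets of size $|A|$ have volume at least $\lambda^Ch$. By Lemma \ref{lem:expand}, any two of them are within distance $C\Lambda\le r-2$. So all but $|A|$ vertices $y\in X$ are within distance $r-2$ of some $x\in A$. The reservoirs of $x$ and $y$ then lie in $B(y,r)$, and we restrict the process to that ball.

Consider the times $jr\le T-r$, with $j\ge0$ an integer. At each of them $x$ is occupied with probability at least $c_2$. So with probability at least $c_2/2$ it is occupied at $c_2T/(4r)$ or more of them.

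If a vertex is occupied, then a given neighbor is occupied one time unit later with probability at least $c\lambda$. Indeed, it suffices that neither has a recovery mark, that the neighbor has a waning mark in the first half of the interval, and that there is an arrow in the second half. So at each of the times above when $x$ is occupied, $y$ becomes occupied within time $r$ with conditional probability at least $(c\lambda)^r\ge e^{-C\Lambda^3}$. Since $T\ge\exp(\lambda^{-\eta/2})$, the probability that there are $c_2T/(4r)$ such attempts and that they all fail tends to $0$ with $\lambda$. Thus $y$ is occupied at some time before $T$ with probability at least $c_2/3$. Its own reservoir then gives probability at least $c_2^2/3$ at time $T$.
\end{proof}

\subsection{Proof of the lower bounds in Theorems \ref{thm:density} and \ref{thm:seed}}

Choose $\delta$ with $a\delta<\epsilon$. Fix a small $\lambda$ and a graph that satisfies \eqref{eq:core} and the conclusion of Lemma \ref{lem:core}. Below, $c_\lambda$ denotes positive constants that may depend on $\lambda$ but not on $n$.

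Each vertex is unblocked at time $0$ with probability at least $c_1\ge2\rho$, independently. So $|\zeta_0^V\cap X|\ge\rho|X|$ except with probability $e^{-c_\lambda n}$.

Suppose that $|\zeta_{jT}^V\cap X|\ge\rho|X|$, and choose an occupied set $A\subseteq X$ of size $\lceil\rho|X|\rceil$. Given the past, the expected number of $y\in X$ reached at time $(j+1)T$ by an open path from $A$ within $B(y,r)$ is at least $2\rho|X|$. These events are independent when the balls are disjoint. By the third property of the core, each ball meets at most $Q^{2r+1}$ others. We can therefore split $X$ into boundedly many classes of independent events and apply Hoeffding's inequality to each. This gives $|\zeta^V_{(j+1)T}\cap X|\ge\rho|X|$ except with probability $e^{-c_\lambda n}$. By a union bound, if $c=c(\lambda)>0$ is small and $j=\lceil e^{cn}\rceil$, then with high probability there is such an occupied set $A$ at time $jT$.

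For a vertex $y$ of degree at most $1/\lambda$, let $k_y$ be its number of neighbors in $A$. The first property of the core gives $\sum_yk_y\ge|A|\Delta/2$. Apply Lemma \ref{lem:transmit}(a) with single vertices as reservoirs. It shows that $y$ is occupied at time $jT+2$ with probability at least $c'\lambda k_y$. These events again have bounded dependence. So with high probability
\[
|\zeta^V_{jT+2}|\ge\frac{c'\lambda|A|\Delta}4\ge c''\lambda\Delta^{-a}n\ge2\lambda^{\beta+\epsilon}n,
\]
where $c''$ does not depend on $\lambda$. Since $|\zeta_t^V|$ is stochastically decreasing, the same bound holds with high probability at any deterministic times $t_n\le e^{cn}$. With \eqref{eq:comp}, this proves the lower bound in Theorem \ref{thm:density}.

Now let $v$ be uniformly chosen. By \eqref{eq:dual},
\begin{equation}\label{eq:final}
\prob(\zeta_{t_n}^{\{v\}}\ne\emptyset)=\frac1n\E|\zeta_{t_n}^V|\ge\lambda^{\beta+\epsilon}
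\end{equation}
for large $n$. With \eqref{eq:comp}, this gives the lower bound for a single seed on $G_n$.

Finally, fix $k$ and $t$, and apply \eqref{eq:final} with $t_n=t$. If $\zeta_t^{\{v\}}\ne\emptyset$, then an open path from $(v,0)$ either reaches distance $k$ from $v$ or stays within $B(v,k)$ for time $t$. By \eqref{eq:local}, the corresponding event on $\cT$ has probability at least $\lambda^{\beta+\epsilon}$. The probability of the second alternative tends to $0$ as $t\to\infty$, because the ball is finite. By \eqref{eq:comp}, the infection reaches generation $k$ with probability at least $\lambda^{\beta+\epsilon}$. Letting $k\to\infty$ gives $\varphi(\lambda)\ge\lambda^{\beta+\epsilon}$. \qed

\end{document}
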